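# Optimal Completeness Bounds for Model Checking Asynchronous Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic A-HLTL specifies asynchronous hyperproperties by quantifying over traces and over trajectories, which control how the traces advance. Hsu, Bonakdarpour, Finkbeiner, and Sánchez gave a complete bounded model checking procedure for terminating systems and at most one alternation of trajectory quantifiers. We remove the restriction on alternation and determine exactly how much time each quantifier block needs. For systems of depth $K$ and $s$ blocks of trajectory quantifiers, the optimal bound is $\Theta(K^s)$ for odd $s$ and $\Theta(K^{s-1})$ for even $s$. We nevertheless obtain a QBF encoding of polynomial size for the whole logic, and we classify the complexity of the alternation fragments. Finally, we characterize the Kripke frames, terminating or not, on which model checking is decidable.

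## 1 Introduction

**Motivation.** Consider a program that takes one step, which sets a flag $c$, and then halts. It satisfies
$$\exists\pi.\,\mathsf E\tau_1.\,\mathsf A\tau_2.\,\mathsf E\tau_3.\ \Diamond(c_{\pi,\tau_3}\wedge\neg c_{\pi,\tau_1})\wedge\Diamond\neg(c_{\pi,\tau_3}\leftrightarrow c_{\pi,\tau_2}).$$
The body says that $\tau_3$ takes the step before $\tau_1$ does, and not at the same time as $\tau_2$. Every witness for $\tau_1$ must idle twice, because $\tau_2$ can occupy one of the free instants.

Hsu et al. [10, Theorem 1] show that, with at most one trajectory alternation, bounded model checking (BMC) is complete once trajectories are unrolled for $nKq$ steps. Here $K$ is the depth of the system, and $n$ and $q$ are the numbers of trace and trajectory variables. Their argument deletes the idle steps of the outer trajectories. The example shows that this is unsound for two alternations. We determine how much idling is needed.

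**Contributions.** Our first contribution is a completeness theorem for all A-HLTL sentences on acyclic Kripke structures (Theorem 1). It gives each quantifier block a deadline. When the trace quantifiers come first, as in the encoding of [10], our condition on the deadlines is necessary as well as sufficient. Table 1 lists the first values.

| Trajectory prefix (or its dual) | Bound in [10] | Optimal bound |
|---|---|---|
| $\mathsf E$ | $b$ | $b$ |
| $\mathsf{EA}$ | $2b$ | $2b$ |
| $\mathsf{EAE}$ | none | $b^3+b^2+3b$ |
| $\mathsf{EAEA}$ | none | $2b^3+2b^2+4b$ |
| $s$ alternating quantifiers, $s$ fixed | none for $s\ge3$ | $\Theta(b^{2\lceil s/2\rceil-1})$ |

*Table 1. Completeness bounds, where $b=nK$.*

Our second contribution is a QBF encoding of polynomial size, although the bound is exponential in the number of alternations (Theorem 2). It leads to PSPACE-completeness for the whole logic and to a classification of the alternation fragments (Theorem 3).

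Our third contribution determines how far acyclicity can be relaxed. For sentences with the trace quantifiers first, Theorem 4 separates all finite frames into decidable and undecidable ones.

**Related Work.** A-HLTL is due to Baumeister et al. [2], who proved model checking undecidable. Regaud and Zimmermann [14] showed that the problem, with one trajectory quantifier and the next operator, is equivalent to truth in second-order arithmetic. Nested trajectory quantifiers were introduced in [10] and are supported by HyperQB [11]. That paper also lists a PSPACE upper bound, but its proofs cover at most one trajectory alternation. Beutner and Finkbeiner [3] give a game-based method for $\forall^*\exists^*$ sentences, which is complete for terminating systems. We know of no earlier completeness bound for two or more trajectory alternations.

Several of our tools are established. Bounding quantifiers through Ehrenfeucht–Fraïssé games is the method of Ferrante and Rackoff [8]. Alternating subdivision of intervals is a familiar way to define lengths of linear orders; see [7]. Numerical timestamps are used in BMC of concurrent software [1]. Detecting moves by an alternating proposition comes from [2, 5]. Our hardness proofs adapt the layered structures of [4, 10] and the two-trajectory copy check of [10].

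*Organization.* Section 2 recalls the logic. Section 3 presents the deadlines and the encoding, Section 4 treats complexity, and Section 5 treats frames with cycles. Section 6 concludes. The proofs are in the appendix.

## 2 Extended Asynchronous HyperLTL

**Preliminaries.** A *Kripke structure* $\mathcal K=\langle S,s_{\mathit{init}},\delta,L\rangle$ has a finite state set, an initial state, a total transition relation, and a labeling $L:S\to2^{\mathsf{AP}}$. Its *frame* is $\langle S,s_{\mathit{init}},\delta\rangle$. We assume that all states are reachable. Paths are infinite and start in $s_{\mathit{init}}$, and *traces* are their label sequences.

A state is *terminal* if it is its own only successor. The structure is *acyclic* if its only cycles are the self-loops of terminal states. It has *depth at most* $K\ge1$ if every path is in a terminal state after $K$ steps.

**Extended A-HLTL.** A sentence is a quantifier prefix followed by a *body* $\psi$. The prefix contains $n\ge1$ trace quantifiers $\exists\pi,\forall\pi$ and $q\ge1$ trajectory quantifiers $\mathsf E\tau,\mathsf A\tau$. The body is built from atoms $a_{\pi,\tau}$ by Boolean connectives and $\mathcal U$. As in [10], there is no next operator. A sentence is *standard* if all trace quantifiers precede all trajectory quantifiers.

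*Semantics.* Trace variables range over the traces of $\mathcal K$. A *trajectory* is an infinite sequence $t(0)t(1)\cdots$ of possibly empty sets of trace variables, in which each trace variable of the sentence occurs infinitely often.

We call a pair $(\pi,\tau)$ a *head*. If $\tau$ is assigned $t$, the position of this head at time $j$ is $|\{i<j:\pi\in t(i)\}|$. An assignment to all variables defines a word $w$, where $w(j)$ contains $a_{\pi,\tau}$ iff $a$ holds on the trace of $\pi$ at that position. The body is evaluated on $w$ as an LTL formula.

The *change positions* of $w$ are $0$ and all $j\ge1$ with $w(j)\ne w(j-1)$. A *change property* is a first-order property of $w$, over order and letter predicates, whose quantifiers range over change positions only. We describe bodies by means of the following fact.

**Lemma 1.** *Every change property can be effectively expressed by a body.*

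## 3 Bounded Model Checking for A-HLTL

Throughout this section, $\mathcal K$ has depth at most $K$.

### 3.1 Bounded Semantics with Deadlines

Split the prefix into maximal *blocks* of existential ($\exists,\mathsf E$) or universal ($\forall,\mathsf A$) quantifiers. Let their polarities be $Q_1,\dots,Q_r\in\{\exists,\forall\}$, and let block $i$ contain $q_i\ge0$ trajectory quantifiers. We view evaluation as a game in which player $Q_i$ assigns the variables of block $i$. Player $\exists$ wins iff the body holds.

Only the first $K$ moves of a head $h$ matter. For $1\le\ell\le K$, let $x_{h,\ell}$ be the time at which $h$ reaches position $\ell$. We call these arrivals *events*. Any choice of times
$$1\le x_{h,1}<\dots<x_{h,K},$$
made independently for each head, is realized by trajectories. Block $i$ therefore schedules
$$b_i=nKq_i$$
events. The *order type* of a family of events records all comparisons $<,=,>$ between their times.

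**Lemma 2.** *For fixed traces, the truth of the body depends only on the order type of the events.*

A *deadline vector* is a tuple $\mathbf m=(m_1,\dots,m_r)$ of natural numbers with $m_i\ge K$ if $q_i>0$, and $m_i=m_{i-1}$ if $q_i=0$. Here $m_0=0$. We write $\mathcal K\models_{\mathbf m}\varphi$ if $\exists$ wins the *bounded game*, in which all events of block $i$ must occur by time $m_i$.

Separate deadlines take the place of the progress constraints of [10]. A common deadline would not do, since an inner trajectory may have to finish after an outer one.

### 3.2 The Exact Deadlines

For a player $P$, define $T^P_{r+1}=0$ and
$$T^P_j=\begin{cases}(b_j+1)\,T^P_{j+1}+b_j&\text{if }Q_j=P,\\ (b_j+1)\,T^P_{j+1}&\text{otherwise.}\end{cases}$$
Informally, $T_j^P$ is the length of the longest idle period that can help $P$ from block $j$ onwards.

To make this precise, consider a game position before block $j$. Let $0=y_0<y_1<\dots<y_e$ list $0$ and the times of the events scheduled so far. The *gap* between $y_k$ and $y_{k+1}$ has size $g_k=y_{k+1}-y_k-1$. Another position is a *$(P,j)$-compression* of this one if it has the same traces and order type, and its gap sizes satisfy
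$$\min(g_k,T^P_j)\le g'_k\le g_k\qquad\text{for all }k.$$

**Lemma 3.** *If $P$ wins the unbounded game from a position before block $j$, then $P$ wins from each of its $(P,j)$-compressions.*

Put $d_i=b_i\,(1+T^{Q_i}_{i+1})$. Since polarities alternate,
$$d_i=b_i\Big(1+\sum_{\substack{i<j\le r\\ j-i\text{ even}}}b_j\prod_{i<l<j}(b_l+1)\Big).$$
Let $\mathcal L_K$ be the line $s_0\to s_1\to\dots\to s_K$ with $s_K$ terminal, where a single proposition $c$ holds at the odd indices.

**Theorem 1.** *Fix a quantifier prefix, a number $K\ge1$, and a deadline vector $\mathbf m$. Consider the condition*
$$m_i\ge m_{i-1}+d_i\qquad\text{for all }1\le i\le r.\tag{$*$}$$

1. *If $(*)$ holds, then $\mathcal K\models_{\mathbf m}\varphi$ iff $\mathcal K\models\varphi$, for every $\mathcal K$ of depth at most $K$ and every $\varphi$ with this prefix.*
2. *If the prefix is standard and $(*)$ fails, then there is a sentence $\varphi$ with this prefix for which $\mathcal L_K\models_{\mathbf m}\varphi$ and $\mathcal L_K\models\varphi$ have different truth values.*

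For a standard prefix, the least possible final deadline is thus exactly
$$M=d_1+\dots+d_r.$$
With at most one trajectory alternation, $d_i=b_i$ for all $i$, and $M=nKq$ is the bound of [10]. For a fixed standard prefix in which $s$ blocks contain trajectory quantifiers, the formula for $d_i$ gives $M=\Theta(K^{2\lceil s/2\rceil-1})$.

This growth rate does not depend on our choice of bounded semantics. Suppose the first trajectory quantifier is existential and lies in block $i$. The proof gives a single sentence, true on every $\mathcal L_K$, for which every winning choice of block $i$ takes at least $d_i=\Theta(M)$ steps to halt.

### 3.3 From Deadlines to QBF Solving

We encode event times in binary. Induction gives $T_j^P+1\le\prod_{l\ge j}(b_l+1)$, and a telescoping sum then gives
$$M+1\le\prod_{i=1}^r(b_i+1)\le(nK+1)^q.$$
Hence $\beta=q\lceil\log_2(nK+1)\rceil$ bits per event suffice. Take $m_i=d_1+\dots+d_i$.

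*Encoding the quantifiers.* A trace variable $\pi$ is represented by $K+1$ copies of the state variables. Its guard says that they form an initial path segment. Let $a^\ell_\pi$ be the value of $a$ in copy $\ell$. A head $h$ whose trajectory is in block $i$ is represented by $K$ numbers of $\beta$ bits, with guard $1\le x_{h,1}<\dots<x_{h,K}\le m_i$.

*Encoding the body.* A circuit sorts the $N=nKq$ event times into $y_1\le\dots\le y_N$. Put $y_0=0$, $x_{h,0}=0$, and $x_{h,K+1}=\infty$. For $h=(\pi,\tau)$, define
$$
\begin{aligned}
[\![a_{\pi,\tau}]\!]^k&=\bigvee_{\ell=0}^K\big(x_{h,\ell}\le y_k<x_{h,\ell+1}\ \wedge\ a_\pi^\ell\big),\\
[\![\psi_1\,\mathcal U\,\psi_2]\!]^k&=[\![\psi_2]\!]^k\vee\big([\![\psi_1]\!]^k\wedge[\![\psi_1\,\mathcal U\,\psi_2]\!]^{k+1}\big)\qquad(k<N),\\
[\![\psi_1\,\mathcal U\,\psi_2]\!]^N&=[\![\psi_2]\!]^N.
\end{aligned}
$$
Boolean connectives are translated directly.

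*Combining the encodings.* Let $V_i$ be the Boolean variables of block $i$, and $G_i$ the conjunction of its guards. The query is
$$Q_1V_1\cdots Q_rV_r.\ G_1\circ_1\big(G_2\circ_2\cdots(G_r\circ_r[\![\psi]\!]^0)\big),$$
where $\circ_i$ is $\wedge$ if $Q_i=\exists$ and $\to$ otherwise.

**Theorem 2.** *The query is true iff $\mathcal K\models\varphi$. It can be built in time polynomial in $|\varphi|$, $K$, and the size of circuits describing $\mathcal K$, and it has $r$ quantifier blocks. Model checking A-HLTL on explicit acyclic structures is PSPACE-complete. Hardness holds already for $\mathcal L_1$ and one trace variable.*

## 4 Complexity of A-HLTL Model Checking for Acyclic Frames

**Problem Formulation.** For a fixed standard sentence $\varphi$, let $\mathsf{MC}[\varphi]$ be the problem of deciding $\mathcal K\models\varphi$ for an explicit acyclic $\mathcal K$. A standard prefix is *one-pass* if its last block has no trace quantifier, or if it has only one trajectory quantifier in total.

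**Theorem 3.** *Let $\varphi$ be standard with $r$ blocks. Then $\mathsf{MC}[\varphi]$ belongs to the class below.*

| Prefix | $Q_1=\exists$ | $Q_1=\forall$ |
|---|---|---|
| one-pass, $r=1$ | NL | NL |
| one-pass, $r\ge2$ | $\Sigma^p_{r-1}$ | $\Pi^p_{r-1}$ |
| not one-pass | $\Sigma^p_r$ | $\Pi^p_r$ |

*Conversely, for every standard prefix, one can add trace quantifiers to blocks that already contain some, and choose a body, so that the problem is complete for that class.*

For one trajectory quantifier, this recovers Theorems 2 and 3 of [10]. The cases with two or more trajectory alternations are new. For several trajectory quantifiers, [10] states level $k+1$ for $k$ alternations. If all alternations are counted, so that $k=r-1$, this is the level when the last block contains a trace quantifier. Otherwise the level is $k$. In particular, $\forall^+\mathsf E^+\mathsf A^+$ is $\Pi^p_2$-complete, in agreement with the base case proved there.

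## 5 Beyond Acyclic Frames

For a fixed finite frame $\mathcal F$, let $\mathsf{MC}(\mathcal F)$ be the model checking problem whose input is a labeling of $\mathcal F$ and a standard sentence. A *long cycle* is a simple cycle with at least two states. A state is *branching* if it has at least two successors.

**Theorem 4.** *$\mathsf{MC}(\mathcal F)$ is decidable if and only if at least one of the following holds:*

- *(a) $\mathcal F$ has no long cycle.*
- *(b) No state on a long cycle is branching, and no branching state other than $s_{\mathit{init}}$ has a self-loop.*

*The decision procedures are uniform in $\mathcal F$. If both conditions fail, truth in first-order arithmetic reduces to $\mathsf{MC}(\mathcal F)$.*

Case (a) includes programs that may wait in any state for an unbounded time. Case (b) includes programs that eventually run in a deterministic loop. Allowing both features together already leads to undecidability.

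## 6 Conclusion and Future Work

On terminating systems, BMC for A-HLTL is complete for every quantifier prefix and needs only a QBF of polynomial size. For standard sentences, we found the exact deadlines, the complexity of each alternation fragment, and the frames on which model checking is decidable. We do not claim optimal deadlines for nonstandard prefixes. We have not implemented the encoding, and an experimental comparison with [11] remains to be done.

## A Detailed Proofs

### Proof of Lemma 1

A change property is first-order definable and invariant under stuttering. Every first-order property of infinite words is expressible in LTL, by Kamp's theorem in the form of [9]. Every stutter-invariant LTL property is expressible without next [12]. Both translations are effective. ∎

### Proof of Lemma 2

The word $w$ is constant from one event time up to the next, and from the last one onwards. Each letter is determined by the traces and by which events have occurred. Equal order types therefore give stutter-equivalent words, which LTL without next cannot distinguish. ∎

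### Proof of Lemma 3

We use backward induction on $j$. The case $j=r+1$ is Lemma 2.

Let $j\le r$, $b=b_j$, and $T=T^P_{j+1}$. Suppose $P$ wins from $A$, and let $A'$ be a $(P,j)$-compression of $A$. We transfer moves between the two positions. Traces are copied. A new event at an old event time goes to the corresponding time. A new event after all old ones keeps its distance from the last old time. It remains to treat each gap, of size $g$ in $A$ and $g'$ in $A'$.

*Case $Q_j=P$.* Take a winning move from $A$. It uses $k\le b$ distinct times in the gap, and splits it into gaps of sizes $h_0,\dots,h_k$ with $k+\sum h_l=g$. We have
$$k+\sum_l\min(h_l,T)\le\min\big(g,\ b+(b+1)T\big)=\min(g,T_j^P)\le g'\le g.$$
So there are integers $h_l'$ with $\min(h_l,T)\le h'_l\le h_l$ and $k+\sum h'_l=g'$. Use these sizes in $A'$. The resulting position is a $(P,j+1)$-compression of a winning one, so $P$ wins from it.

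*Case $Q_j\ne P$.* Take any move of the opponent from $A'$. It splits the gap into sizes $h'_0,\dots,h'_k$ with $k\le b$. If $g'=g$, copy this splitting to $A$.

Otherwise $g'\ge T_j^P=(b+1)T$. Then some $h'_l\ge T$. This is trivial for $T=0$, and for $T\ge1$ its failure would give
$$g'\le k+(k+1)(T-1)<(b+1)T.$$
Enlarge that $h'_l$ by $g-g'$, and use the resulting splitting in $A$.

This defines a move of the opponent from $A$, after which $P$ still wins. The position reached from $A'$ is a $(P,j+1)$-compression of the position reached from $A$, so $P$ wins there too.

In both cases the transferred move is legal, because the order type is preserved and all times remain positive. ∎

### Proof of Theorem 1

**Part 1.** We prove the following by backward induction on $i$.

> (†) From a position before block $i$ with all events at times at most $m_{i-1}$, the bounded and unbounded games have the same winner.

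This is clear for $i=r+1$. For $i\le r$, the induction hypothesis applies after each bounded move. It therefore suffices to show that if $P=Q_i$ has a winning move in the unbounded game, then $P$ has one that meets the deadline.

Let $y\le m_{i-1}$ be the last old event time, or $0$ if there is none. A winning move creates at most $b_i$ gaps after $y$. Shrink each of them that is larger than $T^P_{i+1}$ to that size. This leaves the old events in place, and the move is still winning by Lemma 3. All its events now occur by time
$$y+b_i(T^P_{i+1}+1)\le m_{i-1}+d_i\le m_i.$$
This proves (†). The case $i=1$ is Part 1.

**Part 2.** Let $i$ be the largest index at which $(*)$ fails. Then $q_i>0$. Since the prefix is standard, $q_j>0$ for all $j\ge i$, and either $q_{i-1}>0$ or no trajectory is quantified before block $i$. In the latter case $m_{i-1}=0$.

Negating a sentence swaps the players and preserves every $d_j$. We may thus assume $Q_i=\exists$. Write $T_j=T_j^\exists$. The structure $\mathcal L_K$ has one trace, and the events of a head are exactly the changes of its value of $c$.

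*The body.* Let $z$ be the time of the last event of block $i-1$, or $0$ if there is none. A *cell* is an interval $(u,v]$, and its *size* is $v-u-1$. We impose one rule on each of the blocks $i,\dots,r$.

- **Rule $i$.** The events of block $i$ have pairwise distinct times, all greater than $z$. The cells of block $i$ are the $b_i$ intervals between consecutive members of the set formed by $z$ and these times.
- **Rule $j>i$.** The earliest event of block $j$ lies in a cell $(u,v]$ of block $j-1$. If $Q_j=\exists$, then all events of block $j$ must also have distinct times and lie strictly between $u$ and $v$. The cells of block $j$ are obtained by splitting $(u,v]$ at those event times of block $j$ that lie strictly between $u$ and $v$.

The body says that either all rules hold, or the first violated rule belongs to a universal block. This is a change property that does not depend on $K$. Indeed, distinctness of times just says that no two heads of the block move together. Lemma 1 provides the body.

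*Claim.* Let $j>i$, and suppose rules $i,\dots,j-1$ hold. Suppose the owner of block $j$ must put its earliest event in a given cell $(u,v]$ of block $j-1$, of size $g$. Then $\exists$ wins the unbounded game iff $g\ge T_j$.

We use backward induction on $j$. For $j=r$, an existential block can obey its rule iff $g\ge b_r=T_r$. A universal last block always loses, and in that case $T_r=0$.

Let $j<r$. The owner of block $j+1$ may select any cell of block $j$, and loses by selecting none.

If $Q_j=\exists$, then by induction $\exists$ wins iff it can choose $b_j$ distinct times so that all $b_j+1$ cells have size at least $T_{j+1}$. This is possible iff $g\ge b_j+(b_j+1)T_{j+1}=T_j$.

If $Q_j=\forall$, put $T=T_{j+1}\ge1$. By induction, $\forall$ wins iff it can make all cells smaller than $T$. There are three cases.

- If $g\ge(b_j+1)T$, this is impossible by the count in the proof of Lemma 3.
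- If $T\le g<(b_j+1)T$, the times $u+T,u+2T,\dots,u+b_jT$ achieve it.
- If $g<T$, the times $v,v+1,\dots,v+b_j-1$ achieve it.

Any $b_j$ distinct positive times can be distributed among the heads of the block, so these moves are legal. As $T_j=(b_j+1)T$, the claim follows.

*The two games differ.* By the claim, a move in block $i$ wins the unbounded game iff it obeys its rule and all its $b_i$ cells have size at least $T_{i+1}$. This also holds for $i=r$. Such a move exists for every $z$, so $\mathcal L_K\models\varphi$. Moreover, every such move has its last event at time at least $z+b_i(T_{i+1}+1)=z+d_i$.

Now consider the bounded game. Trajectories of blocks before $i-1$ do not occur in the body, so we may delete them. Player $\forall$ can ensure $z=m_{i-1}$. Since $m_i<z+d_i$, every bounded move in block $i$ loses the unbounded game.

If $m_i\le z$, such a move violates rule $i$, and so it loses the bounded game as well. Otherwise all events so far occur by time $m_i$. Condition $(*)$ holds for all later blocks, so (†) applies before block $i+1$, and again $\exists$ loses. Hence $\mathcal L_K\not\models_{\mathbf m}\varphi$. ∎

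### Proof of Theorem 2

Each guard is satisfiable, and it describes exactly the legal moves of its block in the bounded game. The circuit $[\![\psi]\!]^0$ evaluates the body on
$$w(y_0)\cdots w(y_{N-1})\,w(y_N)^\omega,$$
which is stutter-equivalent to $w$. Correctness follows from Theorem 1.

Sorting, comparison, and the displayed recurrences have circuits of polynomial size. To obtain a propositional matrix, add one variable per gate to the last block. Attach the gate definitions by conjunction if that block is existential, and as a premise otherwise. No alternation is added. An explicit acyclic structure has depth at most $|S|$, which gives membership in PSPACE.

For hardness, take a prenex QBF and use $\mathcal L_1$ with one trace variable $\pi$. Replace the quantifier on each Boolean variable $p$ by quantifiers of the same polarity on two trajectories $\tau_p,\tau'_p$. Replace $p$ in the matrix by $\Diamond(c_{\pi,\tau_p}\wedge\neg c_{\pi,\tau'_p})$. The owner of $p$ can give this formula either truth value, so truth is preserved. ∎

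### Proof of Theorem 3

**Upper bounds.** Theorem 2 gives level $r$. For a one-pass prefix, we show that the last block can be decided in NL when the earlier moves are part of the input. This gives level $r-1$, or NL if $r=1$. Since NL is closed under complement, we may assume that the last block is existential.

For fixed $\varphi$, the bound $M$ is polynomial in $|S|$. Guess the trajectories of the last block step by step up to time $M$. Store only the time, the head positions (capped at $K$), and the state of a fixed Büchi automaton for the body. Accept if all heads have reached position $K$ and the automaton accepts the constant remainder of the word.

If the last block has no trace quantifier, all labels are read from the input. If there is only one trajectory, each trace has one head, so the traces of the last block can be guessed on the fly. Logarithmic space suffices in both cases.

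**Lower bounds.** For a one-pass prefix with $r=1$, the body $\Diamond\mathit{goal}_{\pi,\tau}$ or its negation encodes reachability or unreachability in an acyclic graph.

For the other cases, we reduce from QBF with $h$ alternating blocks, an existential last block, and a CNF matrix $C_1\wedge\dots\wedge C_p$. This problem is complete for $\Sigma_h^p$ or $\Pi^p_h$, according to the first quantifier [16]. Let block $j$ have variables $z_{j,1},\dots,z_{j,v}$.

*The structure.* We build a layered structure with $p+1$ *segments*, followed by a terminal state. Each segment has a one-state *separator* layer followed by $v$ *data* layers. The first separator is initial. A data layer has two states, which differ only in a proposition $\mathit{bit}$. Consecutive layers are completely connected.

Further labels give the parity $c$ of the layer, and mark the separators, the last segment, and the terminal state. For $e\le p$, data layer $k$ of segment $e$ carries $\mathit{pos}_j$ if $z_{j,k}\in C_e$, and $\mathit{neg}_j$ if $\neg z_{j,k}\in C_e$. The parity makes every move between layers visible. All conditions below are change properties that depend only on the prefix.

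*One-pass prefixes with $r\ge2$.* By negation, assume that the last block is universal. Let $\theta$ be one of its trajectory variables, and put $h=r-1$. Add trace variables $\pi,\pi',\rho_1,\dots,\rho_h$ to the first block. Their bits are never read, so their values are irrelevant.

Each block $j\le h$ encodes an assignment and has a *source head* $H_j$.

- If block $j$ originally has a trace variable $\pi_j$, let $H_j=(\pi_j,\theta)$. The value of $z_{j,k}$ is the bit of $\pi_j$ in data layer $k$ of the last segment.
- Otherwise, choose a trajectory variable $\tau_j$ of block $j$ and let $H_j=(\pi,\tau_j)$. The value of $z_{j,k}$ is the value of $c_{\pi',\tau_j}$ when $H_j$ enters that layer.

Every move defines an assignment, and every assignment arises. In the second case, the head $(\pi',\tau_j)$ simply moves or waits at each of the $v$ relevant times.

Call $(\rho_j,\theta)$ the $j$th *reader*. A change position $t$ *starts a test* if the following hold.

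1. Up to time $t$, all readers move together. At time $t$, they are on the separator of a segment other than the last.
2. Each $H_j$ enters the first data layer of the last segment after time $t$.
3. After $t$, and until $H_j$ has entered the last data layer, reader $j$ moves exactly when $H_j$ enters a data layer of the last segment.

In a test of segment $e$, reader $j$ enters data layer $k$ of that segment exactly when the value of $z_{j,k}$ is displayed. The body says that in every test, at one of these moments, some reader $j$ sees $\mathit{pos}_j$ with value true or $\mathit{neg}_j$ with value false.

Player $\forall$ can test every clause $C_e$. At full speed the readers reach its separator at time $(e-1)(v+1)$, whereas no source head can enter a data layer of the last segment before time $p(v+1)+1$. The readers then follow their source heads. Thus $\exists$ wins after the first $h$ blocks iff the encoded assignment satisfies all clauses.

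*Prefixes that are not one-pass.* Every block $j$ now has a trace variable $\pi_j$, and the last block has two trajectory variables $\theta,\theta'$. By negation, assume that the last block is existential, and put $h=r$. The bits of $\pi_j$ in the last segment encode the assignment of block $j$. Add trace variables $\rho_1,\dots,\rho_r$ to the last block. The body requires the following.

1. All heads of $\theta$ move together until they reach the terminal state.
2. The heads $(\rho_j,\theta')$ wait until the heads of $\theta$ have reached the second separator. They then move together with the heads of $\theta$ until the latter reach the terminal state.
3. During this joint movement, $(\rho_j,\theta)$ and $(\rho_j,\theta')$ see equal bits on data layers.
4. Under $\theta$, the traces $\rho_j$ and $\pi_j$ have equal bits in the last segment.
5. Under $\theta$, each of the first $p$ segments has a data layer where some $\rho_j$ shows $\mathit{pos}_j\wedge\mathit{bit}$ or $\mathit{neg}_j\wedge\neg\mathit{bit}$.

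Conditions 1–4 can be met exactly when each $\rho_j$ repeats the assignment of block $j$ in every segment. Condition 5 then says that all clauses hold. ∎

### Proof of Theorem 4

It suffices to treat the labeling in which each state has its own proposition, since any other proposition is a disjunction of these. We therefore identify traces with paths.

**Decidability under (a).** Every path has the form
$$s_0^{k_0}s_1^{k_1}\cdots s_{e-1}^{k_{e-1}}s_e^\omega$$
with distinct states $s_0,\dots,s_e$. There are finitely many *shapes* $s_0\cdots s_e$. The exponent $k_l$ is an arbitrary positive integer if $s_l$ has a self-loop, and is $1$ otherwise. A trace quantifier thus becomes a finite disjunction or conjunction over shapes, followed by quantifiers over the exponents.

A head on this path is described by the times $0=x_0<x_1<\dots<x_e$ at which it enters the states of the shape. The possible tuples are exactly those with $x_{l+1}-x_l\ge k_l$ for all $l<e$. A trajectory quantifier thus becomes a block of guarded number quantifiers.

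As in Lemma 2, the truth of the body depends only on the shapes and on the order type of these times. It is therefore a computable Boolean combination of comparisons. We obtain a sentence of Presburger arithmetic, which is decidable [13].

**Decidability under (b).** If $s_{\mathit{init}}$ is branching and has a self-loop, delete that loop. In the resulting frame, no state on a cycle is branching. This frame therefore has finitely many paths $s_{\mathit{init}}u$, all ultimately periodic. If a loop was deleted, then $s_{\mathit{init}}$ lies on no long cycle, and the paths of $\mathcal F$ are $s_{\mathit{init}}^\omega$ and all $s_{\mathit{init}}^ku$ with $k\ge1$.

In either case, a path is described by a choice of $u$ from a finite set of ultimately periodic words, and by a number $k$. The number is either fixed to $1$ or arbitrary and positive.

A head on $s_{\mathit{init}}^ku$ is described by the set $X$ of times at which it advances to the successive positions of $u$. The possible sets are exactly the infinite ones with $\min X\ge k$. The state of the head at time $j$ is $s_{\mathit{init}}$ if $j<\min X$, and $u(|X\cap[0,j]|-1)$ otherwise. Since $u$ is ultimately periodic, this is definable in monadic second-order logic over $(\mathbb N,<)$. So is the semantics of the body. That theory is decidable [6].

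**Undecidability.** Suppose both conditions fail. We interpret $(\mathbb N_{>0},+,\mid)$, where $\mid$ is divisibility. Multiplication is first-order definable in this structure [15].

*Step 1: paths as numbers.* We define two *marks*, which are positions on a path.

First suppose some state $s$ has a self-loop, a predecessor other than $s$, and a successor other than $s$. The first mark is the first entry into $s$ from another state. The second mark is the next position whose state is not $s$. Put $\kappa=1$.

Otherwise, no state on a long cycle has a self-loop, and no branching state other than $s_{\mathit{init}}$ has one. Since (b) fails, some long cycle $C$ contains a branching state $s$. Let $s'$ be its successor on $C$, and let $s''\notin\{s,s'\}$ be another successor. The first mark is the first position entered by the edge $(s,s')$. The second mark is the first later position entered by an edge outside $C$, provided that this edge is $(s,s'')$. Put $\kappa=|C|$.

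Call a path $\pi$ *marked* if both marks exist. Let $f(\pi)$ be the position of its first mark, and $\ell(\pi)$ the distance between its marks. In both cases:

- The values of $\ell$ are exactly the positive multiples of $\kappa$.
- The marks are first-order definable from the sequence of state changes of a head.
- A head on a marked path $\pi$ can reach the marks at times $x$ and $y$ iff $x\ge f(\pi)$ and $y-x\ge\ell(\pi)$.

*Step 2: measuring time.* We temporarily allow quantifiers over infinite sets of positive times. A single time is represented as the minimum of such a set. We also allow trajectory quantifiers inside Boolean combinations, with all bodies evaluated at time $0$. Define $D_\pi(x,y)$ as the conjunction of:

- $\mathsf E\tau$: the head $(\pi,\tau)$ reaches the two marks at times $x$ and $y$;
- $\mathsf A\tau$: if $(\pi,\tau)$ reaches the first mark at time $x$, then it does not reach the second before time $y$.

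By Step 1, $D_\pi(x,y)$ holds iff $\pi$ is marked, $x\ge f(\pi)$, and $y-x=\ell(\pi)$. In particular, $\pi$ is marked iff $\exists x,y.\,D_\pi(x,y)$. For marked paths, we have
$$\ell(\pi_1)+\ell(\pi_2)=\ell(\pi_3)\iff\exists x,y,z.\ D_{\pi_1}(x,y)\wedge D_{\pi_2}(y,z)\wedge D_{\pi_3}(x,z).$$
Also, $\ell(\pi_1)$ divides $\ell(\pi_2)$ iff there are an infinite set $X$ and $x,z\in X$ such that $D_{\pi_2}(x,z)$ holds and $D_{\pi_1}(y,y')$ holds for all consecutive $y,y'\in X$. In both equivalences, the witnesses are chosen later than all first marks.

Multiplication by $\kappa$ preserves and reflects addition and divisibility. A prenex sentence over $(\mathbb N_{>0},+,\mid)$ is therefore equivalent to a sequence of trace quantifiers followed by a formula $\chi$ with only set and trajectory quantifiers. The guards that restrict the traces to marked paths are placed in $\chi$.

*Step 3: removing set quantifiers.* For a path $\rho$, let $\mathcal X(\rho)$ be the family of infinite sets that arise as the times at which a head on $\rho$ changes state. If $\rho$ never has two equal consecutive states, then $\mathcal X(\rho)$ contains every infinite set of positive times. Such a path exists because $\mathcal F$ has a long cycle.

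Put $\chi$ in negation normal form, and take fresh trace variables $\rho_\exists$ and $\rho_\forall$. Replace each existential set quantifier by $\mathsf E\tau$ with a fresh $\tau$, representing the set by the change times of $(\rho_\exists,\tau)$. Replace each universal one by $\mathsf A\tau$, using $(\rho_\forall,\tau)$. Guard each of these quantifiers by the condition that its head changes state infinitely often. The guards and all atomic statements are change properties, so Lemma 1 turns them into bodies. Call the result $\chi'$.

The truth of $\chi'$ is monotone in $\mathcal X(\rho_\exists)$ and antitone in $\mathcal X(\rho_\forall)$. It agrees with that of $\chi$ when both families are full. Since each player can choose a path with the full family, $\chi$ is equivalent to $\exists\rho_\exists.\forall\rho_\forall.\chi'$.

Finally, a body does not depend on trajectories that it does not mention. The usual prenex rules therefore move all trajectory quantifiers to the front of $\chi'$. This yields a standard sentence that holds on $\mathcal F$ iff the given arithmetic sentence is true. ∎
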